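# Two-Level Systems with Distributed Couplings: A Universal Tunneling Strength

Claude

*Autonomous unpublished manuscript*

Interactions between two level systems (TLS) have long been suspected of making the tunneling strength $C$ of a glass independent of the material. We prove a statement of this kind for the ground state of classical TLS with random $1/r^3$ interactions and the distribution of TLS-phonon couplings proposed by Carruzzo and Yu. At sufficiently low energy $E$, $C$ lies between two absolute constants times $1/\ln(E_o/E)$, whatever the bare density of TLS, the largest coupling and the elastic modulus. The proof includes stability against flips of clusters of every size and uses no expansion in the interaction. We close with what remains open, including the measured value of $C$.

## 1. Introduction

Can interactions make a glass forget how many two level systems it has? Phonon scattering below 1 K is governed by the tunneling strength

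$$C=\frac{\bar P\gamma^2}{\rho v^2} \tag{1}$$

where $\bar P$ is the TLS density of states, $\gamma$ is the TLS-phonon coupling, $\rho$ is the mass density and $v$ is the sound velocity. The individual factors vary widely, yet $C$ is near $3\times10^{-4}$ in most glasses.[1] To attribute this to interactions, one has to show that they prevent $C$ from being large. One also has to show that they do not suppress it by an amount that depends on the material. The second task is the harder one, and it is our main subject.

### 1.1. *Earlier work*

Yu and Leggett[2] argued in mean field theory that the $1/r^3$ elastic interaction sets $\bar P\sim\rho v^2/\gamma^2$, so that $C\sim1$. For a single species of TLS, self-consistent treatments of stability against pair flips give a logarithmic dipole gap.[3,4] Burin and Kagan[5] included larger clusters in a weak-coupling renormalization group and arrived at a $C$ that is universal up to logarithms. The idea of a universal logarithmic law is due to these authors.

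Coppersmith[6] suggested that experiments see only a small part of a dense population of interacting defects. Schechter and Stamp[7] and Churkin *et al.*[8] studied two species of TLS and found that the weakly coupled one depletes the strongly coupled one.

Carruzzo and Yu[1,9] pointed out that randomly oriented elastic dipoles give a flat distribution of $\gamma^2$ up to a maximum $\gamma_{max}^2$. They assumed that interactions fix the density of states through $\gamma_{max}$, and they obtained a smaller effective coupling from a polaron effect. Measurements and simulations of amorphous silicon also indicate a broad distribution of couplings.[10]

These treatments of the interactions rely on mean field theory, on pair stability or on perturbative renormalization. To our knowledge, matching upper and lower bounds on $C$ have not been established. We obtain them here for the Carruzzo-Yu distribution, calculating the density of states instead of assuming it.

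### 1.2. *The model*

Take a periodic cube of $R^3$ cells of side $a$, where $R$ is a power of 2. Each cell holds $m$ TLS with couplings

$$\gamma=\gamma_{max}(\mu/m)^{1/\alpha},\qquad \mu=1,\dots,m \tag{2}$$

The Carruzzo-Yu distribution has $\alpha=2$, and we allow any $\alpha>0$. As is customary for the dipole gap,[8] we neglect tunneling in finding the ground state and replace the angular factor of the interaction by a random number:

$$H=-\frac12\sum_i\varepsilon_iS_i-\frac12\sum_{i<l}J_{il}S_iS_l,\qquad J_{il}=\frac{g_{il}\,\gamma_i\gamma_l}{\rho v^2(a+r_{il})^3} \tag{3}$$

Here $S_i=\pm1$, $r_{il}$ is the distance between cells, and the $g_{il}$ are standard Gaussians. The asymmetries $\varepsilon_i$ have a centered Gaussian density $\phi$ of width $W$. All these variables are independent.

The bare density of states is $P_o=2m\phi(0)/a^3$. We take $m$ large at fixed $P_o$, so that $W\propto m$. This gives the flat distribution of asymmetries of the standard model, together with a continuum of couplings. We write

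$$\lambda=\frac{P_o\gamma_{max}^2}{\rho v^2},\qquad E_o=\frac{\gamma_{max}^2}{\rho v^2a^3},\qquad L=\ln\frac{E_o}{E} \tag{4}$$

The bare strength $\lambda$ need not be small.

Let $\mathcal E(B)$ be the energy needed to flip a set $B$ of TLS in the ground state. The factor by which interactions reduce the density of states of TLS $i$ below $E$ is

$$d_i=\frac{\Pr[\mathcal E(\{i\})\le E]}{2\phi(0)E} \tag{5}$$

With $\langle\cdot\rangle$ denoting the average over TLS, the single-TLS density of states and tunneling strength are

$$P(E)=P_o\langle d_i\rangle,\qquad C(E)=\frac{P_o\langle\gamma_i^2d_i\rangle}{\rho v^2} \tag{6}$$

### 1.3. *The universal law*

**Theorem.** *There are constants $c,K>0$, depending only on $\alpha$, with the following property. Let $\lambda>0$, let $L$ exceed a threshold $L_o(\alpha,\lambda)$, and let $R\ge E_o/E$. Put*

$$\gamma_*=\gamma_{max}(\lambda L)^{-1/(\alpha+2)} \tag{7}$$

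*Then*

$$1-K\gamma_i/\gamma_*-o(1)\;\le\; d_i\;\le\;3e^{-c\gamma_i/\gamma_*}+o(1) \tag{8}$$

*where $o(1)\to0$ as $m\to\infty$, uniformly in $i$ and $R$. For all sufficiently large $m$,*

$$\frac{c}{\ln(E_o/E)}\;\le\; C(E)\;\le\;\frac{K}{\ln(E_o/E)} \tag{9}$$

*and $P(E)$ lies between $c$ and $K$ times $\rho v^2/(\gamma_*^2L)$.*

The bare density has dropped out of Eq. (9). For $\alpha=2$, the density of states and the root mean square coupling of the surviving TLS are, within absolute constant factors,

$$P(E)\sim\frac{\rho v^2}{\gamma_{max}^2}\sqrt{\frac{\lambda}{L}},\qquad \gamma_{eff}\sim\frac{\gamma_{max}}{(\lambda L)^{1/4}} \tag{10}$$

A heuristic argument shows where $\gamma_*$ comes from. A TLS can have a very low excitation energy only if flipping it triggers no other flips. Suppose that it triggers $\gamma Y$ flips on average, with $\gamma$ in units of $\gamma_{max}$. Then the survivors have $\gamma\lesssim1/Y$. If only survivors could be triggered, we would have $dY/dL\sim\lambda Y^{-\alpha-1}$, and hence $Y\sim1/\gamma_*$.

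However, the depleted TLS have not disappeared. They have joined low energy clusters, which can also be triggered. If these clusters responded at the bare rate, $Y$ would be of order $\lambda L$ and universality would be lost. We will prove that they change $Y$ by at most a constant factor.

From now on $a=\gamma_{max}=\rho v^2=1$, so that $2\phi(0)=\lambda/m$. The symbol $\lesssim$ hides constants that depend only on $\alpha$. The symbols $O(\cdot)$ and $o(1)$ refer to $m\to\infty$ with the other parameters fixed, uniformly in $R$. Disorder averages are written $\mathbb E$. We will often use the fact that the fraction of TLS with $\gamma\le x$ is at most $x^\alpha$.

## 2. Exact Properties of the Ground State

### 2.1. *Low energy clusters*

Let $\sigma$ be the ground state, which is unique with probability one. For a nonempty set $B$, define its density of states at zero energy by

$$\pi_B=\lim_{t\downarrow0}t^{-1}\Pr[\mathcal E(B)\le t]$$

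**Lemma 1.** *The energies $\mathcal E(B)$ are jointly independent of $\sigma$. For any numbers $\tau_B\ge0$,*

$$\Pr[\mathcal E(B)\ge\tau_B\text{ for all }B]\le\exp\Big(-\sum_B\pi_B\tau_B\Big) \tag{11}$$

*Proof.* Make the usual gauge transformation $\varepsilon_i\to\sigma_i\varepsilon_i$, $J_{il}\to\sigma_i\sigma_lJ_{il}$. By the symmetry of the disorder, the new variables are independent of $\sigma$. Their law is the original Gaussian, conditioned on the nonnegativity of all the linear forms

$$\mathcal E(B)=\sum_{i\in B}\varepsilon_i+\sum_{i\in B,\;l\notin B}J_{il}$$

Let $f(t)$ be the probability in Eq. (11) with thresholds $t\tau_B$. The constraints define a convex set jointly in the disorder and in $t\ge0$. Prékopa's theorem,[11] that marginals of log-concave functions are log-concave, shows that $\ln f$ is concave.

Two distinct forms are linearly independent, so the probability that both are of order $t$ is at most of order $t^2$. Thus $f(0)=1$ and $f'(0)=-\sum\pi_B\tau_B$. Concavity gives $\ln f(1)\le f'(0)$. ∎

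Next, minimize $H$ with $S_i$ held at $+1$, and again with $S_i$ held at $-1$. The two minimizers differ on a set $A_i$ containing $i$. This is the analog of the critical droplet of Newman and Stein.[12] Their energies differ by $\varepsilon_i-\theta_i$, where neither the threshold $\theta_i$ nor $A_i$ depends on $\varepsilon_i$. The cheapest excitation containing $i$ is therefore $A_i$, and it costs $|\varepsilon_i-\theta_i|$. It follows that

$$\pi_B=\mathbb E[2\phi(\theta_i);\,A_i=B]\qquad\text{for }i\in B$$

The threshold is an odd function of the vector $J_i=(J_{il})_l$, with partial derivatives bounded by 1. The Gaussian Poincaré inequality gives $\mathbb E\theta_i^2\le\sum_l\mathrm{Var}J_{il}=O(m)$, whatever the values of the other variables. Hence $\theta_i/W\to0$ in probability, and we obtain the sum rule

$$\frac{\lambda}{m}\big[\mathbb Ef(A_i)-o(1)\big]\le\sum_{B\ni i}\pi_Bf(B)\le\frac\lambda m\,\mathbb Ef(A_i) \tag{12}$$

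The upper bound holds for all $f\ge0$, and the lower bound for $0\le f\le1$.

### 2.2. *Response to a random probe*

By a *probe* we mean a vector $w$ of independent centered Gaussians that is added to the asymmetries. It is independent of the sample and has total variance $O(m)$. It lowers the cost of flipping $B$ by $w(B)=-\sum_{l\in B}\sigma_lw_l$. By symmetry, the variables $\sigma_lw_l$ have the same law as the $w_l$ and are independent of the sample.

Let $D(w)$ be the set on which the new and old ground states differ. The energy gained by flipping it is

$$G(w)=\max_B\,[w(B)-\mathcal E(B)]\ge0$$

where the empty set is allowed.

For fixed $w$, the laws of $\varepsilon$ and $\varepsilon+w$ differ in total variation by at most $|w|/W$, where $|w|$ is the Euclidean norm. The mean of this bound is $O(m^{-1/2})$. We refer to this fact as *flatness*.

If a probe is turned on gradually, as $tw$ with $0\le t\le1$, the ground state passes through a sequence of *switches*. Each switch flips some set $B$, and for it we evaluate $w(B)$ in the state just before the switch.

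**Lemma 2.** *For every probe,*

$$\mathbb EG(w)\le\frac{\lambda}{4m}\sum_l\mathrm{Var}\,w_l \tag{13}$$

*Suppose also that the probe has variances $O(1)$ and acts on $O(1)$ cells. Then the mean number of switches for which the pair $(B,w(B))$ lies in a given set $\mathcal S$ is*

$$\sum_B\pi_B\,\mathbb E\big[w(B)_+;\,(B,w(B))\in\mathcal S\big]+o(1) \tag{14}$$

*uniformly in $\mathcal S$. With $F=\sum_B\pi_Bw(B)_+$,*

$$\Pr[\text{two or more switches}]\le\tfrac12\mathbb EF^2+o(1) \tag{15}$$

*Proof.* Since $\sum_l\sigma_lw_l$ has mean zero, $\mathbb EG$ is the mean decrease of the ground state energy. As a function of $\varepsilon_l$, that energy is $-\frac12|\varepsilon_l-\theta_l|$ plus a constant. The function $y\mapsto\mathbb E|\varepsilon_l+y-\theta_l|$ has second derivative at most $\lambda/m$. Adding the $w_l$ one at a time gives Eq. (13).

For Eq. (14), fix $w$. In the space of the disorder, the regions with ground states $\sigma$ and $\sigma$ flipped on $B$ meet in a flat face. The rate of crossing this face is the velocity $w(B)_+$ times the probability density on the face. If we use the density at $t=0$ for all $t$, and sum over $\sigma$ and $B$, we obtain the sum in Eq. (14).

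To bound the error, use $w(B)_+\le\sum_{l\in B}|w_l|$. The faces with $B\ni l$ tile the graph $\varepsilon_l=\theta_l$, on which the density is $\phi(\theta_l)$ times the density of the remaining variables. Since $|\phi'|\lesssim\phi(0)/W$, the shift by $tw$ changes this density by $\lesssim\phi(0)|w|/W$ in $L^1$. The total error is therefore $\lesssim\phi(0)(|w|/W)\sum_l|w_l|$, whose mean is $O(m^{-1/2})$.

Finally, the mean number of all switches is $\mathbb EF+o(1)$. By Lemma 1, the probability of at least one switch is at least $\mathbb E(1-e^{-F})\ge\mathbb EF-\frac12\mathbb EF^2$. Subtracting gives Eq. (15). ∎

Flipping a TLS acts on the others as a probe.

**Lemma 3.** *Let $u$ be the probe with variances $4\gamma_i^2\gamma_l^2(1+r_{il})^{-6}$, which we call the probe of TLS $i$. The laws of $A_i\setminus\{i\}$ and $D(u)$ differ by $o(1)$ in total variation, and*

$$d_i=1-\mathbb E\min\{1,G(u)/E\}+o(1) \tag{16}$$

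*Proof.* Call the sample with $i$ removed the cavity. Holding $S_i=+1$ adds $J_i$ to the asymmetries of the cavity, and reversing $S_i$ then adds $-2J_i$. So $A_i\setminus\{i\}$ and the associated relaxation energy $G^+$ are the $D$ and $G$ of the cavity for the pair (asymmetries, probe) $=(\varepsilon+J_i,-2J_i)$. Conditioning on $J_i$ and using flatness, we see that this pair has the law of $(\varepsilon,u)$ up to $o(1)$.

Now apply an independent probe $u$ to the full sample. Except with probability $o(1)$, $S_i=\mathrm{sgn}\,\varepsilon_i$ both before and after, because $\theta_i$ and $u_i$ are negligible compared with $W$. On this event $D(u)$ and $G(u)$ are those of the cavity for the pair $(\varepsilon+J_i\,\mathrm{sgn}\,\varepsilon_i,\,u)$. This pair also has the law of $(\varepsilon,u)$ up to $o(1)$.

When $\varepsilon_i>\theta_i$, we have $\mathcal E(\{i\})=\varepsilon_i-\theta_i+G^+$. Integrating over $\varepsilon_i$, this case contributes $\phi(0)[\mathbb E(E-G^+)_++o(1)]$ to the probability in Eq. (5). The case $\varepsilon_i<\theta_i$ contributes equally. ∎

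## 3. How Many Clusters Can a Two Level System Trigger?

### 3.1. *The rate at each length scale*

Divide the sample into nested dyadic cubes. For a cube $Q$ of side $2^k$, let

$$\Gamma_Q(B)=\Big(\sum_{l\in B\cap Q}\gamma_l^2\Big)^{1/2}$$

A *probe of strength $\beta$ on $Q$* has standard deviations $\beta8^{-k}\gamma_l$ in $Q$ and vanishes outside. For this probe, $w(B)$ has standard deviation $\beta8^{-k}\Gamma_Q(B)$.

Let $\nu_k$ be the measure that gives the set $B$ the weight $8^{-k}\pi_B\Gamma_Q(B)$. By Eq. (14), $\beta\nu_k/\sqrt{2\pi}$ counts the switches caused by the probe, up to $o(1)$. With $\eta=1/(\alpha+3)$, define

$$M_k=\int d\nu_k,\qquad V_k(s)=\int\min\{1,\Gamma_Q/s\}\,d\nu_k,\qquad\Psi_k=\max_{s>0}\,s^\eta V_k(s) \tag{17}$$

By translation invariance, these quantities do not depend on which cube is chosen.

All three are nonincreasing in $k$. Indeed, $\Gamma$ and $\min\{\Gamma,\Gamma^2/s\}$ are concave functions of $\Gamma^2$ that vanish at zero. They are therefore subadditive when a cube is divided into eight.

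Writing $\Gamma_Q^2$ as a sum over TLS and using Eq. (12), we find for $f\ge0$ that

$$\int f(\Gamma_Q)\,d\nu_k\le\lambda\Big\langle\gamma_i^2\,\mathbb E\frac{f(\Gamma_Q(A_i))}{\Gamma_Q(A_i)}\Big\rangle_{i\in Q} \tag{18}$$

Since $\Gamma_Q(A_i)\ge\gamma_i$, it follows that

$$M_k\le\lambda,\quad V_k(s)\le\lambda\min\{1,1/s\},\quad\Psi_k\le\lambda,\quad\nu_k(\Gamma_Q\le s)\le\lambda s^{\alpha+1} \tag{19}$$

Now put $s_n=(\lambda n)^{-1/(\alpha+2)}$ and $\psi_n=\lambda^\eta n^{\eta-1}$. These satisfy $\lambda s_n^{\alpha+1}=\psi_ns_n^{-\eta}=1/(ns_n)$. Splitting $M_k$ at $\Gamma_Q=s_n$ gives

$$M_k\le(\psi_n+\Psi_k)\,s_n^{-\eta} \tag{20}$$

The central estimate is the following.

**Proposition.** *There is a constant $K_1(\alpha)\ge1$ such that, for even $n\ge n_o(\alpha,\lambda)$, $R\ge2^n$ and all sufficiently large $m$,*

$$\Psi_n\le\max\{\tfrac12\Psi_{n/2},\;K_1\psi_n\} \tag{21}$$

Let us first draw the consequence. Since $\frac12\psi_{n/2}\le\psi_n$, iteration along $n=2n_o,4n_o,\dots$ gives $\Psi_n\le\max\{\lambda n_o/n,\,K_1\psi_n\}$. The second term dominates at large $n$. By monotonicity, $\Psi_k\lesssim\psi_k$ for all $k$ beyond a threshold depending on $\alpha$ and $\lambda$. For these $k$, Eq. (20) gives $M_k\lesssim1/(ks_k)$. Using $M_k\le\lambda$ for the remaining terms, we obtain for large $n$

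$$\sum_{k=0}^{n}M_k\lesssim\frac1{s_n} \tag{22}$$

This is the bound $Y\lesssim1/\gamma_*$, with all clusters counted.

### 3.2. *Proof of the Proposition*

Suppose that $\Psi=\Psi_n$ exceeds both terms on the right of Eq. (21). Choose $s$ attaining the maximum in $\Psi_n$ and put $V=V_n(s)$, so that $\Psi=s^\eta V$. By Eq. (19), $s$ and $V$ lie in a compact subset of $(0,\infty)$ that is independent of $m$ and $R$.

For $n/2\le k\le n$ and $y>0$, monotonicity gives

$$V_k(s)\ge V,\qquad\nu_k(\Gamma_Q\ge ys)\le V_k(ys)\le2Vy^{-\eta} \tag{23}$$

Sets with $\Gamma_Q>bs$ contribute at most $2Vb^{-\eta}$ to $V_k(s)$. Sets with $\Gamma_Q<s/b$ contribute at most $2V\int_0^{1/b}y^{-\eta}dy$. We can therefore fix $b=b(\alpha)>1$ so that

$$\nu_k(s/b\le\Gamma_Q\le bs)\ge V/2\qquad(n/2\le k\le n) \tag{24}$$

By Eq. (20), $M=M_{n/2}$ satisfies

$$1\le M/V\le3(s/s_n)^\eta \tag{25}$$

Eq. (24) says that clusters with $\Gamma$ of order $s$ are plentiful over many length scales. A TLS should then trigger many of them, which would make its own cluster much larger than $s$. The next lemma expresses this conflict. Put $\kappa=\eta\alpha/[4(\alpha+2)]$ and $q=\lceil1/\kappa\rceil$, and note that $q>\alpha+3$.

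**Lemma 4.** *Under the above supposition, let $i$ be the TLS with a given coupling $\gamma$ in a uniformly random cell of a dyadic cube $Q$ of side $2^n$. If $1\le N\le\min\{\gamma Vn/4,\,n^\kappa\}$, then*

$$\Pr[\Gamma_Q(A_i)\le bs]\lesssim\zeta,\qquad\zeta=N^{-q}+\frac{N^2M^2}{V^2n} \tag{26}$$

We prove this in Section 3.3. Choose the largest allowed $N$, or use the trivial bound if $\gamma Vn<4$. The probability in Eq. (26) is then

$$\lesssim\min\{1,(\gamma Vn)^{-q}\}+n^{2\kappa-1}M^2/V^2$$

and it vanishes when $\gamma>bs$. We insert this into Eqs. (18) and (24) at $k=n$ and average over $\gamma$. Since $q>\alpha+2$, the result is

$$V\lesssim\frac\lambda s\Big[(Vn)^{-\alpha-2}+\min\{1,s^{\alpha+2}\}\,n^{2\kappa-1}\frac{M^2}{V^2}\Big]$$

Multiply by $s^\eta$, and use Eq. (25) together with $s^{3\eta-1}\min\{1,s^{\alpha+2}\}\le1$. This gives

$$\Psi\lesssim\psi_n\Big(\frac{\psi_n}{\Psi}\Big)^{\alpha+2}+\lambda\,n^{2\kappa-1}s_n^{-2\eta} \tag{27}$$

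The first term is at most $\psi_n$. So is the second for large $n$, because $2\kappa+2\eta/(\alpha+2)<\eta$. Thus $\Psi\lesssim\psi_n$, with a constant that does not involve $K_1$. For $K_1$ large enough, this contradicts our supposition. ∎

### 3.3. *Proof of Lemma 4*

We may assume that $N$ exceeds any given constant depending on $\alpha$, since otherwise Eq. (26) is trivial. Since $\zeta\ge1/n$, terms that are $o(1)$ can be absorbed into $\zeta$.

Let $Q_k$ be the dyadic cube of side $2^k$ containing $i$, and write $\Gamma_k=\Gamma_{Q_k}$. By Lemma 3, it suffices to prove the bound for $D=D(u)$ in place of $A_i$, where $u$ is the probe of $i$.

*Resampling one length scale.* Let $\beta=N/(Vn)\le\gamma/4$. For $l\in Q_k$ we have $1+r_{il}\le2^{k+1}$, so $\mathrm{Var}\,u_l\ge\beta^2\gamma_l^264^{-k}$. We can therefore write $u$ as a sum of independent probes $u_k$ of strength $\beta/\sqrt2$ on $Q_k$, for $n/2<k\le n$, plus an independent remainder.

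Take independent copies $u_k'$. The differences $w_k=u_k-u_k'$ are independent probes of strength $\beta$. The symmetric difference

$$D^{(k)}=D\,\triangle\,D(w_k)$$

is the set that flips when the probe $u-w_k$ is applied to the sample with asymmetries $\varepsilon+w_k$. Since $u-w_k$ has the law of $u$, flatness shows that $D^{(k)}$ has the law of $D$ up to $o(1)$, for each position of $i$.

*Clusters that come too close to $i$.* Put $\delta=N^{-1/10}/b$. Let $j$ be the smallest integer for which $y_o=8^{j/2}\delta/4$ is at least $N^{(q+1)/\eta}$. Then $j\lesssim\ln N$.

Call a set $B$ *close at $k$* if $\Gamma_{k-j}(B)>\delta s/4$. Let $Z_k$ be the $\nu_k$-weight of such sets, which depends only on the position of $i$.

Given $Q_k$, the cube $Q_{k-j}$ is uniform among its $8^j$ subcubes, so the mean of $\Gamma_{k-j}^2(B)$ is $8^{-j}\Gamma_k^2(B)$. By Markov's inequality, $B$ is close with probability at most $\min\{1,\Gamma_k^2(B)/(y_os)^2\}$. Eq. (23) then gives

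$$\mathbb EZ_k\le V_k(y_os)\le2VN^{-q-1} \tag{28}$$

Now fix a window $I=(k_o-h,k_o]$ of $h=\lfloor n/(10q)\rfloor$ integers inside $(n/2,n]$.

*Step 1: Many probes gain energy.* Let $t_k=\beta8^{-k}s/b$, and let $X$ be the number of $k\in I$ with $G(w_k)>t_k$. Let $\mathcal B_k$ be the family of sets that have $\Gamma_k\ge s/b$ and are not close at $k$. By Eqs. (23) and (24),

$$V/2-Z_k\le\nu_k(\mathcal B_k)\lesssim V$$

A set in $\mathcal B_k$ is close at every $k'\ge k+j$. Each set therefore belongs to at most $j$ of these families.

Fix the position of $i$ and put

$$F_k=\sum_{B\in\mathcal B_k}\pi_B\,(w_k(B)-t_k)_+$$

Each $w_k(B)$ in this sum has standard deviation at least $t_k$, so $\mathbb EF_k\gtrsim\beta\nu_k(\mathcal B_k)$. Minkowski's inequality gives $\mathbb EF_k^2\le[\beta\nu_k(\mathcal B_k)]^2$. Since $\beta\nu_k(\mathcal B_k)\lesssim N/n$ is small, it follows that

$$1-\mathbb Ee^{-F_k/j}\gtrsim\beta\nu_k(\mathcal B_k)/j$$

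Select each $k\in I$ independently with probability $1/2$. Then $\mathbb E2^{-X}$ is the probability that $G(w_k)\le t_k$ for every selected $k$. This event requires, for every $B$,

$$\mathcal E(B)\ge\frac1j\sum_{k\text{ selected}:\;B\in\mathcal B_k}(w_k(B)-t_k)_+$$

Apply Lemma 1 with the selection and the numbers $w_k(B)$ held fixed, and then use the independence of the $F_k$. For some $c_1(\alpha)>0$,

$$\mathbb E2^{-X}\le\prod_{k\in I}\frac{1+\mathbb Ee^{-F_k/j}}2\le\exp\Big[-\frac{c_1\beta}{j}\sum_{k\in I}\nu_k(\mathcal B_k)\Big]$$

By Eq. (28), the sum is at least $hV/4$ except for a fraction $8N^{-q-1}$ of the positions of $i$. Hence, for some $c_2(\alpha)>0$,

$$\Pr[X\le\sqrt N]\le2^{\sqrt N}e^{-c_2N/j}+8N^{-q-1}\lesssim N^{-q} \tag{29}$$

*Step 2: The gains come from large clusters.* Call $k$ *good* if $D(w_k)$ has $\Gamma_k\ge\delta s$ and is not close at $k$. Suppose that $G(w_k)>t_k$ but $k$ is not good. There are three possibilities, whose probabilities we bound up to $o(1)$.

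(a) The probe causes two or more switches. By Eq. (15), this has probability at most $\beta^2M^2/2$.

(b) There is a single switch, and its set is close at $k$. By Eqs. (14) and (28), this has probability $\lesssim\beta VN^{-q-1}$.

(c) There is a single switch, with $\Gamma_k(B)<\delta s$ and $w_k(B)>t_k$. By Eq. (14), this has probability at most

$$\beta\int_{\Gamma_k<\delta s}\exp\Big(-\frac{s^2}{2b^2\Gamma_k^2}\Big)d\nu_k$$

The integrand is $\lesssim(b\Gamma_k/s)^{10(q+1)+1}\lesssim N^{-q-1}\Gamma_k/s$. Since $V_k(s)\le2V$, this probability is also $\lesssim\beta VN^{-q-1}$.

Summing over $k\in I$ and using Eq. (29), we conclude that $I$ contains at least $\sqrt N$ good indices, except with probability $\lesssim\zeta$.

*Step 3: Counting.* Fix $z\le(b+4q)s$. Say that a set *jumps at $k$* if

$$\Gamma_{k-j}\le z+s\qquad\text{and}\qquad\Gamma_k^2-\Gamma_{k-j}^2\ge(\delta s)^2/4$$

Within one residue class of $k$ modulo $j$, these increments come from disjoint shells, and all but the last add up to at most $(z+s)^2$. So no set jumps more than

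$$N_J=j\,\big[1+4(z+s)^2/(\delta s)^2\big]\lesssim N^{1/4}$$

times.

Suppose that $\Gamma_{k_o}(D)\le z$, that $k\in I$ is good, and that $D$ does not jump at $k$. We claim that $D^{(k)}$ does jump at $k$. First, $\Gamma_{k-j}(D^{(k)})\le z+\delta s/4\le z+s$. Second, in the shell $Q_k\setminus Q_{k-j}$ the sum of $\gamma_l^2$ is at least $\frac{15}{16}(\delta s)^2$ for $D(w_k)$ and less than $\frac14(\delta s)^2$ for $D$. For their symmetric difference it therefore exceeds $\frac14(\delta s)^2$.

Write $p(k,z)=\Pr[\Gamma_k(D)\le z]$. By Step 2 and the claim, there is a constant $K_2(\alpha)$ such that

$$(\sqrt N-N_J)\,[p(k_o,z)-K_2\zeta]\le\sum_{k\in I}\Pr[D^{(k)}\text{ jumps at }k]$$

On the right we may replace $D^{(k)}$ by $D$, at a cost $o(1)$. If $D$ jumps anywhere in $I$, then $\Gamma_{k_o-h-j}(D)\le z+s$. The right side is thus at most $N_J\,p(k_o-h-j,\,z+s)+o(1)$, and

$$p(k_o,z)\lesssim N^{-1/4}\,p(k_o-h-j,\;z+s)+\zeta \tag{30}$$

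Start from $k_o=n$ and $z=bs$, and apply Eq. (30) $4q$ times. The windows fit, because $4q(h+j)\le n/2$ for large $n$. We obtain $p(n,bs)\lesssim N^{-q}+\zeta\lesssim\zeta$. ∎

## 4. Universality of the Tunneling Strength

We can now prove the Theorem.

### 4.1. *Weakly coupled two level systems survive*

Take $n=\lceil L\rceil$, so that $s_n$ is comparable to $\gamma_*$. Split the probe of TLS $i$ into the part $u^<$ within distance $2^n$ of $i$ and the remainder $u^>$. Since $G$ is convex,

$$G(u)\le\tfrac12G(2u^<)+\tfrac12G(2u^>)$$

The cells within distance $2^k$ of $i$ are covered by at most 27 dyadic cubes of side $2^k$. Decomposing $u^<$ into dyadic shells, we see that the standard deviation of $2u^<(B)$ is

$$\lesssim\gamma_i\sum_{k\le n}8^{-k}\sum_Q\Gamma_Q(B)$$

where $Q$ runs over these cubes. A positive gain requires a switch, so Eqs. (14) and (22) give

$$\Pr[G(2u^<)>0]\lesssim\gamma_i\sum_{k\le n}M_k+o(1)\lesssim\frac{\gamma_i}{\gamma_*}+o(1)$$

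For the remainder, Eq. (13) gives $\mathbb EG(2u^>)\lesssim\lambda\gamma_i^28^{-n}\le\lambda\gamma_iE^2$. Hence, for large $L$,

$$\mathbb E\min\{1,G(u)/E\}\lesssim\gamma_i/\gamma_*+o(1) \tag{31}$$

By Eq. (16), this is the lower bound in Eq. (8).

### 4.2. *The survivors deplete the rest*

Fix $i$, and let $\Omega$ be the set of TLS within distance $E^{-1/4}$ of it. Then $|\Omega|\lesssim mE^{-3/4}$. Call $l\in\Omega$ *weak* if $\gamma_l\le c_3\gamma_*$. By Eq. (31), we can choose $c_3(\alpha)$ so that the probe of a weak TLS gains more than $E$ with probability at most $1/8+o(1)$.

Suppose that this probe gains at most $E$ and flips a TLS $x$. In the probed sample, reversing all the flips costs at most $E$, so the asymmetry of $x$ lies within $E$ of its threshold. For a given $x$ this has probability at most $\lambda E/m$. The sum over $x\in\Omega$ is $\lesssim\lambda E^{1/4}$, which is small.

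By Lemma 3, therefore, $A_l\cap\Omega=\{l\}$ with probability at least $3/4$ for large $L$ and $m$. For every weak $l$, Eq. (12) gives

$$\frac{\lambda}{2m}\le\sum_{B\cap\Omega=\{l\}}\pi_B\le\frac\lambda m \tag{32}$$

Now let $u$ be the probe of $i$, and put

$$F=\sum_{l\text{ weak}}\;\sum_{B\cap\Omega=\{l\}}\pi_B\,(u(B)-E)_+$$

No set appears twice. The event $G(u)\le E$ requires $\mathcal E(B)\ge(u(B)-E)_+$ for all $B$. Thus Eq. (16) and Lemma 1 give $d_i\le\mathbb Ee^{-F}+o(1)$.

Each $u(B)$ in $F$ has standard deviation at least $2\gamma_i\gamma_l(1+r_{il})^{-3}$. For large $m$, the sum of $\gamma_l/m$ over the weak TLS of one cell is $\gtrsim\gamma_*^{\alpha+1}$. The sum of $(1+r)^{-3}$ over the cells of $\Omega$ is $\gtrsim L$. By Eq. (32),

$$\mathbb EF\ge c\,\lambda\gamma_i\gamma_*^{\alpha+1}L-\frac{\lambda E|\Omega|}{m}\ge c\,\frac{\gamma_i}{\gamma_*}-1$$

By Eq. (12), the derivative of $F$ with respect to any component of $u$ is at most $\lambda/m$ in magnitude. The Poincaré inequality then gives $\mathrm{Var}F=O(1/m)$, so that $\mathbb Ee^{-F}\le e^{-\mathbb EF}+o(1)$. This is the upper bound in Eq. (8).

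Finally, average Eq. (8) over the distribution in Eq. (2). For large $m$, $\langle d_i\rangle$ is bounded above and below by constants times $\gamma_*^\alpha$, and $\langle\gamma_i^2d_i\rangle$ by constants times $\gamma_*^{\alpha+2}$. Since $\lambda\gamma_*^{\alpha+2}=1/L$, we obtain Eq. (9) and the bounds on $P(E)$ after adjusting $c$ and $K$. This proves the Theorem. ∎

## 5. Future Outlook

The Theorem confirms that interactions and a broad distribution of couplings can make $C$ universal, though by a different route from the one in Ref. [9]. Interactions do not pin the density of states at a value set by $\gamma_{max}$. They leave TLS with $\gamma\ll\gamma_*$ at their bare density and remove those with $\gamma\gg\gamma_*$. Both $P$ and $\gamma_{eff}$ remember the bare density, and only the product $P\gamma_{eff}^2$ forgets it. An effective coupling far below $\gamma_{max}$ appears without any polaron effect.

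Molina-Ruiz *et al.*[10] report a similar trend in amorphous silicon, where the loss saturates and the inferred coupling falls as the TLS density rises. The comparison is only qualitative. They fit $\gamma\propto\bar P^{-1/3}$, whereas our asymptotic relation at fixed $E$ is $\gamma_{eff}\sim P^{-1/2}$.

What about the value $3\times10^{-4}$? We have not derived it. Our $C(E)$ counts all single TLS, however slowly they tunnel. If the tunneling matrix element $\Delta_o$ is treated as an independent label with the standard distribution, the measured strength is smaller by a further factor $\ln(\Delta_{o,max}/\Delta_{o,min})$. We have also not estimated $c$, $K$ or $L_o$, so we cannot say whether experiments reach the asymptotic regime. Since $C(E)\le\lambda$, that regime requires at least $\lambda L\gtrsim1$. Glasses with very few TLS are therefore free to be exceptions.

Several questions remain. Does $LC(E)$ converge to a limit? Does the lower bound hold when all TLS have the same coupling, so that there are no weakly coupled survivors? Lemma 1 uses independent Gaussian angular factors, and the true elastic interaction would need a substitute for it. The most important extension is to include tunneling from the start, since the clusters that we have counted only as a source of instability could then scatter phonons themselves.
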